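\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Assumptions}{Assumptions}

\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\N{\mathcal{N}}
\def\cL{\mathcal{L}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\U{\mathcal{U}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}

\title{Large time behavior of flux-saturated diffusion equations: sharp decay of the fronts and eventual regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the large time behavior of entropy solutions of $u_t=\div(u\Psi(\nabla u/u))$ for a class of saturating fluxes which contains the relativistic heat equation. The dimension $d$ is arbitrary, and the datum is any nonnegative bounded function with compact support. We prove that: 1) the solution converges in relative error to an explicit profile, up to any fixed distance from the boundary of its support, 2) near that boundary it approaches a discontinuous traveling wave whose height decays like $t^{-\gamma}e^{-\kappa t}$, 3) it becomes $C^\infty$ in finite time outside an arbitrarily thin layer behind the front, and this layer cannot be removed in general. For the relativistic heat equation $\kappa=\phi^{5/2}$ and $\gamma=3/(3\phi-1)+(d-1)\phi$, where $\phi=(\sqrt5-1)/2$.
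\end{abstract}

\section{Introduction}
This article is concerned with the large time behavior of nonnegative solutions to
\begin{equation}
\label{eq}
u_t=\div\big(u\,\Psi(\nabla u/u)\big),\qquad \Psi(q)=\psi(|q|)\frac{q}{|q|},
\end{equation}
where $\psi$ increases from $\psi(0)=0$ to $\psi(\infty)=1$. The main example is the relativistic heat equation of Rosenau \cite{Rosenau} and Brenier \cite{Brenier},
\begin{equation}
\label{rhe}
u_t=\div\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\right).
\end{equation}
These models were designed to diffuse like the heat equation at moderate gradients and to carry sharp fronts at a finite speed, which we have normalized to one. Andreu, Caselles and Maz\'on \cite{ACM1,ACM2} built a theory of entropy solutions for them. Calvo \cite{Calvo} showed that the whole class \eqref{eq} fits in that theory and shares the propagation properties found for \eqref{rhe} in \cite{ACMM}. See \cite{survey} for a survey.

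Two basic questions about the long run are left open by these works. The first one is how much of the front survives. It is shown in \cite{ACMM} that a jump at the boundary of the support of a solution of \eqref{rhe} is bounded below by a multiple of $e^{-c_1t-c_2t^2}$. In dimension one, \cite[Theorem 2]{Calvo} gives a bound $e^{-ct}$, with an unspecified constant $c$, for every flux that saturates fast enough. We are not aware of any previous determination of the true rate, or of the shape of the solution near the front.

The second question is whether the singularities inside the support disappear. Smoothness inside the support is known for \eqref{rhe} when the datum is log-concave on a convex set \cite{ACM3}, and when $d=1$ and the datum is positive and Lipschitz on an interval \cite{CCM}. Calvo, Campos, Caselles, S\'anchez and Soler \cite{CCCSS} proved that one-dimensional solutions with finitely many initial singularities, bounded away from zero on their support, become smooth inside it in the long run. The last two papers rest on a change to mass coordinates which is specific to $d=1$.

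We address both questions in every dimension, for every bounded datum with compact support. Under the assumptions on $\psi$ given in Section \ref{main} we show that:
\begin{enumerate}
\item The solution is asymptotic to an explicit profile in relative error, from the center of its support up to any fixed distance from the front. The datum enters only through its support and one continuous function of $x/t$.
\item Near the front the solution approaches a universal traveling wave with a jump. The height of the wave is $J(\theta)t^{-\gamma}e^{-\kappa t}$ in the direction $\theta$, with explicit $\kappa$ and $\gamma$. For nondegenerate data this is the exact size of the jump of the solution.
\item For each $\delta>0$ the solution is eventually $C^\infty$ at all points lying farther than $\delta$ from the front. This is false for $\delta=0$.
\end{enumerate}

The mechanism is the following. At large scales $v=\log u$ obeys $v_t=H(|\nabla v|)$, with $H(p)=p\psi(p)$. An observer moving at unit speed sees a plane wave of slope $p$ decay at the rate $p-H(p)$, and perturbations of that wave travel at the speed $H'(p)$. For fluxes that saturate fast, $H$ is not convex and $H'$ exceeds one at large slopes. Thus the front does not evolve on its own. It is driven by a region of width $\sqrt t$ behind it, where the slope is close to the value $p_*$ with $H'(p_*)=1$. In that region a power of $u$ behaves like a solution of the heat equation with a Dirichlet condition at the front, which produces the factor $t^{-\gamma}$.

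This is analogous to the pulled fronts of reaction--diffusion theory \cite{vS}, and $t^{-\gamma}$ plays the role of the logarithmic delay of Bramson \cite{Bramson} and G\"artner \cite{Gartner}. The use of the Dirichlet heat equation in that setting goes through \cite{HNRR}, and convergence with a shift depending on the direction was proved for the Fisher--KPP equation in \cite{RRR}. We take these ideas from there. Here there is no reaction term, the equation is quasilinear and degenerate, and no continuity estimate for the solution is available. Barriers with a vertical front were introduced for \eqref{eq} in \cite{ACMM,Calvo}, and discontinuous traveling waves of flux-saturated equations with reaction were studied in \cite{CGSS}.

The paper is organized as follows. Section \ref{main} contains the assumptions, the main results and some examples. In Section \ref{entropy} we reduce the study of entropy solutions to uniform estimates for classical ones. Section \ref{waves} constructs the traveling waves and an approximate solution, and Section \ref{bounds} uses them to bound the solution above and below up to constant factors. Convergence is proved away from the front in Section \ref{bulk} and near it in Section \ref{front}. Regularity is treated in Section \ref{reg}.

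We write $B(x,r)$ for open balls, $\oplus$ for the Minkowski sum, $w_+=\max\{w,0\}$, and $M:M'$ for the scalar product of two matrices. The letters $C,c$ stand for positive constants which may change from line to line. For $q\in\R^d$ we abbreviate $H(|q|)$ as $H(q)$.

\section{Structure assumptions and main results}
\label{main}
The following hypotheses are in force throughout.

\begin{Assumptions}
\label{as}
Let $H(p):=p\psi(p)$ and $G(p):=p-H(p)$. We require that:
\begin{enumerate}
\item $\psi\in C^\infty(\R)$ is odd, $\psi'>0$ and $\psi(p)\to1$ as $p\to\infty$.
\item $\psi'(p)=O(p^{-2-\epsilon})$ as $p\to\infty$, for some $\epsilon>0$.
\item The equation $H'(p)=1$ has exactly one positive root $p_*$, and $H''>0$ on $[0,p_*]$.
\end{enumerate}
\end{Assumptions}

The second item is the condition under which fronts are shown to persist in \cite[Theorem 2]{Calvo}. It implies that $G$ vanishes at infinity. As $G(0)=0$ and $G>0$ on $(0,\infty)$, the function $G$ increases on $[0,p_*]$ and decreases afterwards. We set
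\begin{equation}
\label{constants}
\kappa:=G(p_*),\quad a:=\psi'(p_*),\quad \beta:=\frac{H''(p_*)}{2a},\quad \gamma:=\frac{3}{2\beta}+(d-1)\psi(p_*).
\end{equation}

Two functions describe the interior of the support. Let $p(y)$ be the inverse of $H'$ which maps a neighborhood of $[-1,1]$ onto a neighborhood of $[-p_*,p_*]$, and put
$$
I(y):=y\,p(y)-H(p(y)),\qquad \Gamma(y):=\frac{\psi'(p(y))}{H''(p(y))}+(d-1)\frac{\psi(p(y))}{y}.
$$
Both are smooth and even. We have $I'(y)=p(y)$, $I(1)=\kappa$, $\Gamma(0)=d/2$ and $\Gamma(1)+1/\beta=\gamma$.

The front is described by the function $V$ defined parametrically, for $P\in(p_*,\infty)$, by
\begin{equation}
\label{V}
\xi=\int_P^\infty\frac{\psi'(s)\,ds}{\kappa-G(s)},\qquad V(\xi)=\int_P^\infty\frac{s\,\psi'(s)\,ds}{\kappa-G(s)}.
\end{equation}
It is continuous on $[0,\infty)$ and $V(0)=0$. Its derivative $V'=P$ decreases from $+\infty$ to $p_*$. The function $\exp(V(t-x_1)-\kappa t)$ solves \eqref{eq} for $x_1<t$, and when extended by zero it has a jump with vertical tangent at $x_1=t$. We write $W(\xi):=V(\xi)-p_*\xi$.

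From now on $0\le u_0\in L^\infty(\R^d)$ has nonempty compact support $\Omega$, and $u$ is the entropy solution of \eqref{eq} with datum $u_0$. We define the support function and the depth
$$
h(\theta):=\max_{x\in\Omega}x\cdot\theta\quad(|\theta|=1),\qquad D(t,x):=t-\dist(x,\Omega).
$$
It is known that $u=0$ where $D<0$ \cite[Theorem 1]{Calvo}.

\begin{Theorem}
\label{T1}
There is a continuous function $A:\R^d\to(0,\infty)$ such that the profile
$$
\U(t,x):=A\Big(\frac xt\Big)\;t^{-\Gamma(|x|/t)-1/\beta}\,\exp\Big(-tI\Big(\frac{|x|}{t}\Big)+W(D(t,x))\Big)
$$
has the following properties.
\begin{enumerate}
\item (\emph{convergence in relative error}) For every $\delta>0$,
\begin{equation}
\label{relative}
\lim_{t\to\infty}\ \operatorname*{ess\,sup}_{\{x:\,D(t,x)>\delta\}}\left|\frac{u(t,x)}{\U(t,x)}-1\right|=0.
\end{equation}
\item (\emph{convergence up to the front}) If $\Omega$ is a union of closed balls of a common positive radius and $\operatorname{ess\,inf}_\Omega u_0>0$, then \eqref{relative} also holds for $\delta=0$.
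\end{enumerate}
\end{Theorem}

For $|x|=O(\sqrt t)$ the profile reduces to a Gaussian with diffusivity $\psi'(0)$. At the other end of the support it gives the following.

\begin{Corollary}
\label{C1}
Let $J(\theta):=A(\theta)e^{-p_*h(\theta)}$. Then
$$
\lim_{t\to\infty}t^\gamma e^{\kappa t}\,u\big(t,(t+h(\theta)-\xi)\theta\big)=J(\theta)\,e^{V(\xi)},
$$
uniformly for $|\theta|=1$ and $\xi$ in compact subsets of $(0,\infty)$. Under the hypotheses of point 2 of Theorem \ref{T1}, the upper and lower essential limits of $u(t)$ from inside at a boundary point $x$ of its support are both
$$
(1+o(1))\,J(x/|x|)\,t^{-\gamma}e^{-\kappa t},
$$
uniformly in $x$ as $t\to\infty$.
\end{Corollary}

The pointwise values in the first statement make sense thanks to the next result.

\begin{Theorem}
\label{T2}
The following assertions hold.
\begin{enumerate}
\item (\emph{eventual regularity}) For every $\delta>0$ there is $T_\delta$ such that $u$ is positive and $C^\infty$ on $\{t>T_\delta,\ D>\delta\}$. Each derivative of $\log u$ of positive order is bounded on that set.
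\item (\emph{the layer cannot be removed}) There is a bounded radial datum supported in the closed unit ball such that, for every $t>0$, $u(t)$ is discontinuous across infinitely many spheres contained in the interior of its support.
\end{enumerate}
\end{Theorem}

For the one-dimensional data treated in \cite{CCCSS}, regularity holds with $\delta=0$. We do not know whether this is so for all the data in point 2 of Theorem \ref{T1}. That point does show that any interior jump which remains has a relative size tending to zero.

\subsection{Examples}
We have $H''=\psi'\,(2+p\psi''/\psi')$. Suppose that the first two items of Assumptions \ref{as} hold and that $p\psi''/\psi'$ is strictly decreasing. Then $H'$ first increases and then decreases to $1$, so the third item holds as well.
\begin{enumerate}
\item For \eqref{rhe}, $\psi(p)=p/\sqrt{1+p^2}$ and $p\psi''/\psi'=-3p^2/(1+p^2)$. The equation $H'(p)=1$ reduces to $p^4+p^2=1$. With $\phi=(\sqrt5-1)/2$ we find $p_*=\phi^{1/2}$, $\psi(p_*)=\phi$ and $\beta=(3\phi-1)/2$. Hence
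$$
\kappa=\phi^{5/2}\approx0.3003,\qquad \gamma=\frac{3}{3\phi-1}+(d-1)\phi\approx3.512+0.618\,(d-1).
$$
\item Larsen's limiters $\psi(p)=p(1+p^n)^{-1/n}$ \cite{Olson} are covered for every even $n\ge2$. So is $\psi=\tanh$, which appears in \cite{CGG}.
\item Wilson's limiter $p/(1+|p|)$ and the Levermore--Pomraning limiter $\coth p-1/p$ violate the second item. For them $H'<1$, and our results do not apply.
\end{enumerate}

\section{Entropy solutions and their classical approximations}
\label{entropy}
We need only two facts about entropy solutions, and refer to \cite{ACM2} and \cite[Sections 3 and 4]{Calvo} for the definition. First, each nonnegative datum in $L^1\cap L^\infty(\R^d)$ has a unique entropy solution $u\in C([0,\infty);L^1(\R^d))$, and the $L^1$ distance between two solutions never exceeds that of their data. Second, a smooth positive solution with bounded $\nabla u/u$ and exponential decay in $x$ is an entropy solution. Indeed, by the chain rule it satisfies the entropy inequalities with equality.

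\subsection{Approximation}
For a smooth positive solution, $v=\log u$ satisfies
\begin{equation}
\label{log}
\N[v]:=v_t-\div\Psi(\nabla v)-H(\nabla v)=0.
\end{equation}
This equation is invariant under translations and under the addition of constants. Fix $\bar x\in\Omega$ and standard mollifiers $\varrho_n$ supported in $B(0,1/n)$, and let
$$
u_0^n:=u_0*\varrho_n+\exp\big(-n\sqrt{1+|x-\bar x|^2}\,\big).
$$
All derivatives of $\log u_0^n$ of positive order are bounded. Hence \eqref{log} has a global smooth solution $v^n$ with this datum, whose derivatives of positive order are bounded on bounded time intervals. To see this, modify $\Psi$ and $H$ for $|q|>\|\nabla\log u^n_0\|_\infty+1$ so that the equation becomes uniformly parabolic, and apply \cite[Chapter V]{LSU}. By the maximum principle $\|\nabla v^n(t)\|_\infty$ does not increase, so the modification plays no role (compare \cite{Caselles}).

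The function $u^n=e^{v^n}$ is the entropy solution with datum $u_0^n$. Therefore $u^n(t)\to u(t)$ in $L^1(\R^d)$, uniformly in $t$. Following \cite{BP}, we define for $t>0$
$$
v^*(t,x):=\limsup_{n\to\infty,\ (t',x')\to(t,x)}v^n(t',x'),\qquad v_*(t,x):=\liminf_{n\to\infty,\ (t',x')\to(t,x)}v^n(t',x').
$$
For each $t>0$ we have $v_*(t)\le\log u(t)\le v^*(t)$ a.e. It is thus enough to estimate $v_*$ and $v^*$.

For $|\theta|=1$ and $0\le p\le n$,
\begin{equation}
\label{support}
v^n(t,x)\le\log(1+\|u_0\|_\infty)+p\,\big(t+h(\theta)+1/n-x\cdot\theta\big).
\end{equation}
Indeed, this holds at $t=0$, and the right hand side is a supersolution because $H(p)\le p$. So the $v^n$ are uniformly bounded above. They tend to $-\infty$ uniformly on compact subsets of $\{t\ge0,\ \dist(x,\operatorname{conv}\Omega)>t\}$.

\subsection{Barriers}
\begin{Definition}
\label{barrier}
Let $Q\subset[0,\infty)\times\R^d$ be compact and $\Sigma\subset Q$ closed. A function $z\in C(Q)$ is a \emph{lower barrier} on $(Q,\Sigma)$ if each $(t_0,x_0)\in Q\setminus\Sigma$ is of one of these types:
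\begin{enumerate}
\item[(a)] $Q$ contains a set $(t_0-\eps,t_0]\times B(x_0,\eps)$ on which $z$ is $C^2$ and $\N[z]\le0$.
\item[(b)] Along some segment having $x_0$ in its interior, $z(t_0,\cdot)$ is defined and has a strictly convex corner at $x_0$.
\item[(c)] Along some segment issuing from $x_0$, $z(t_0,\cdot)$ is defined and has derivative $+\infty$ at $x_0$.
\end{enumerate}
\emph{Upper barriers} are defined with $\N[z]\ge0$, concave corners and derivative $-\infty$.
\end{Definition}

\begin{Lemma}
\label{comparison}
If $z$ is a lower barrier on $(Q,\Sigma)$, then $\min_Q(v^n-z)=\min_\Sigma(v^n-z)$. In particular, if $Q\subset\{t>0\}$ and $v_*\ge z$ on $\Sigma$, then $v_*\ge z$ in the interior of $Q$. The symmetric statements hold for upper barriers and $v^*$.
\end{Lemma}
\begin{proof}
Consider a minimum point of $v^n-z+\eps t$ on $Q$, with $\eps>0$. It is not of type (b) or (c), since $v^n$ is smooth. If it were of type (a), we would have $v^n_t\le z_t-\eps$, $\nabla v^n=\nabla z$ and $D^2v^n\ge D^2z$ there, so that $0=\N[v^n]\le\N[z]-\eps<0$. Hence it lies in $\Sigma$, and we let $\eps\to0$. For the second statement, the compactness of $\Sigma$ gives $\liminf_n\min_\Sigma(v^n-z)\ge0$.
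\end{proof}

If $z$ is a function of $t$ and $\xi=t+r_0-|x-x_0|$, then
\begin{equation}
\label{radial}
\N[z]=z_t+G(z_\xi)-\big(\psi(z_\xi)\big)_\xi+\frac{d-1}{|x-x_0|}\,\psi(z_\xi),
\end{equation}
where $z_t$ is taken at fixed $\xi$.

\subsection{From estimates in measure to pointwise estimates}
We use twice the following form of De Giorgi's iteration \cite{DG}. It requires only linear growth in the gradient. Let $Q_s:=(-s,0)\times B(0,s)$, with variables $(\tau,z)$.

\begin{Lemma}
\label{DG}
Given $C_0,\eps>0$ there is $\nu>0$ with the following property. Let $w$ be Lipschitz on $Q_1$. Assume that
\begin{equation}
\label{energy}
\begin{split}
\sup_\tau\int\eta^2(w-k)_+^2+\iint&\eta^2|\nabla(w-k)_+|\\
&\le C_0\big(1+\|\nabla\eta\|_\infty^2+\|\eta_\tau\|_\infty\big)\,\big|\{w>k\}\cap\supp\eta\big|
\end{split}
\end{equation}
for all $k\in[0,\eps]$ and all smooth $0\le\eta\le1$ vanishing near the parabolic boundary. If $|\{w>0\}|\le\nu$, then $w\le\eps$ in $Q_{1/2}$.
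\end{Lemma}
\begin{proof}
Let $k_i=\eps(1-2^{-i})$, $s_i=(1+2^{-i})/2$ and $Y_i=|\{w>k_i\}\cap Q_{s_i}|$. Take $\eta$ supported in $Q_{s_i}$, equal to one on $Q_{s_{i+1}}$, with first derivatives bounded by $C2^i$. The inequalities of H\"older and Sobolev give
$$
\iint f^{1+2/d}\le C\Big(\sup_\tau\int f^2\Big)^{1/d}\iint|\nabla f|,\qquad f:=\eta^2(w-k_i)_+.
$$
By \eqref{energy}, both $\sup_\tau\int f^2$ and $\iint|\nabla f|$ are at most $C4^iY_i$. For the term $2\eta|\nabla\eta|(w-k_i)_+$ in $|\nabla f|$ we use Young's inequality. Hence $(\eps2^{-i-1})^{1+2/d}Y_{i+1}\le C(4^iY_i)^{1+1/d}$, and $Y_i\to0$ if $Y_0$ is small enough.
\end{proof}

The first application replaces any positivity assumption on the datum.

\begin{Definition}
A \emph{seed} is a triple $\sigma=(t_\sigma,x_\sigma,\rho_\sigma)$, with $t_\sigma\ge0$ and $\rho_\sigma>0$, for which there is a number $M_\sigma$ with this property: for every $\rho<\rho_\sigma$ and all large $n$, $v^n(t_\sigma,\cdot)\ge-M_\sigma$ on $B(x_\sigma,\rho)$. We then set $r_\sigma:=\rho_\sigma-t_\sigma$. A \emph{cover} is a pair $\sigma=(x_\sigma,r_\sigma)$ with $\Omega\subset B(x_\sigma,r_\sigma)$. In both cases we write
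$$
D_\sigma(t,x):=t+r_\sigma-|x-x_\sigma|.
$$
\end{Definition}

\begin{Lemma}
\label{seeds}
For every $x_0\in\Omega$ and $\eps>0$ there is a seed with $t_\sigma+|x_\sigma-x_0|<\eps$.
\end{Lemma}
\begin{proof}
Since $u$ is continuous in time with values in $L^1$, it is positive on a subset of positive measure of $(0,\eps/2)\times B(x_0,\eps/2)$. Choose in this set a Lebesgue point $(t',x')$ of $u$, with value $4\alpha>0$. In the variables $(t,x)=(t',x')+r(\tau,z)$, with $r<\min\{1,t'\}$, we have $u^n_\tau=\div\big(u^n\Psi(\nabla u^n/(ru^n))\big)$. The flux is bounded by $u^n$, and where $\alpha<u^n<3\alpha$ its product with $\nabla u^n$ is at least $\psi(1)\alpha(|\nabla u^n|-3\alpha)$.

Put $w=3\alpha-\max\{u^n,\alpha\}$ and test the equation with $-\eta^2(w-k)_+$, for $0\le k\le\alpha$. The time term involves $\int_{u^n}^\infty(3\alpha-k-\max\{s,\alpha\})_+\,ds$. This quantity lies between $(w-k)_+^2/2$ and $6\alpha^2$, and it vanishes where $w\le k$. We obtain \eqref{energy} with $C_0$ independent of $r$ and $n$. If $r$ is small and then $n$ is large, $|\{w>0\}|\le\nu$. Lemma \ref{DG} gives $u^n\ge2\alpha$ in $Q_{1/2}$, so $(t'-r/4,x',r/2)$ is a seed.
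\end{proof}

\section{Traveling waves and an approximate solution}
\label{waves}
\subsection{Traveling waves}
By \eqref{V}, $P=V'$ satisfies $\psi'(P)P'=G(P)-\kappa$. Near $p_*$ we have $\kappa-G(P)=a\beta(P-p_*)^2+O(|P-p_*|^3)$. As $W'=P-p_*$, this gives $(1/W')'=\beta+O(W')$. Therefore, for $\xi\ge1$,
\begin{equation}
\label{Wexp}
W'(\xi)=\frac1{\beta\xi}+O\Big(\frac{\log(2+\xi)}{\xi^2}\Big),\qquad W''(\xi)=O(\xi^{-2}).
\end{equation}
Thus $W$ is increasing and uniformly continuous on $[0,\infty)$, and $W(\xi)-\beta^{-1}\log\xi$ has a finite limit at infinity.

We also need waves that decay slightly faster or slower. Fix $L>0$ and replace $\kappa$ by $\kappa+\lambda$ in \eqref{V}. For small $|\lambda|$ this defines $P_\lambda$ and $V_\lambda$ on $(0,L]$, smoothly in $(\lambda,\xi)$, because $\kappa+\lambda-G$ stays bounded away from zero on the relevant range of slopes. They satisfy
\begin{equation}
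\label{Vlambda}
V_\lambda'=P_\lambda,\qquad V_\lambda(0+)=0,\qquad P_\lambda(0+)=+\infty,\qquad \psi(P_\lambda)'=G(P_\lambda)-\kappa-\lambda .
\end{equation}
Differentiating the two integrals at fixed $\xi$, we find that
$$
\partial_\lambda V_\lambda(\xi)=-\int_{P_\lambda(\xi)}^\infty\frac{(s-P_\lambda(\xi))\,\psi'(s)}{(\kappa+\lambda-G(s))^2}\,ds .
$$
This is bounded on $(0,L]$ for small $|\lambda|$. In particular $V_\lambda\to V$ uniformly on $[0,L]$ as $\lambda\to0$.

\subsection{The approximate solution}
Fix a smooth even function $\chi:[-1,1]\to[0,1]$ with $\chi(y)=1-|y|$ for $|y|\ge1/2$ and $\chi\ge1/2$ elsewhere. For $t\ge2$ and $|x|\le t$ we write $y=|x|/t$ and
$$
\xi:=t\chi(y),\qquad S:=-tI(y),\qquad Z:=S-\Big(\Gamma(y)+\frac1\beta\Big)\log t+W(\xi).
$$
So $\xi=t-|x|$ when $|x|\ge t/2$, and the cutoff only serves to make $Z$ smooth at $x=0$. The first derivatives of $Z$ are bounded on $\{\xi\ge1\}$. Setting $\Lambda(t):=\kappa t+\gamma\log t$, we have
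\begin{equation}
\label{Zfront}
Z=-\Lambda(t)+V(\xi)+o(1)\quad\text{as $t\to\infty$ with $\xi$ bounded.}
\end{equation}
Since $\nabla S=-p(y)x/|x|$,
\begin{equation}
\label{HJ}
S_t=H(\nabla S),\qquad DH(\nabla S)=-\frac xt,\qquad \div\Psi(\nabla S)=-\frac{\Gamma(y)}t .
\end{equation}
The operator $\T:=\partial_t+(x/t)\cdot\nabla$ annihilates functions of $x/t$, and $\T\xi=\xi/t$. We define
\begin{align*}
\cL f&:=\T f-\frac{2a}{\xi}\nabla\xi\cdot\nabla f-D\Psi(\nabla S):D^2f,\\
\E[f]&:=\Big(\xi^{-5/4}+\frac{\log t}t+|\nabla f|\Big)|\nabla f|+\Big(\frac1\xi+\frac{\log t}{t}+|\nabla f|\Big)|D^2f|.
\end{align*}

\begin{Lemma}
\label{residual}
The following estimates hold for $t\ge2$ and $\xi\ge1$, with constants depending only on $d$, $\psi$ and $\chi$.
\begin{enumerate}
\item $\N[Z]=O\big((\log t)^2/(t\xi)\big)$.
\item If $|\nabla(\tilde Z-Z)|+|D^2(\tilde Z-Z)|\le\xi^{-5/4}$ and $|\nabla f|\le1$, then
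$$
\N[\tilde Z+f]=\N[\tilde Z]+\cL f+O(\E[f]).
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Y=Z-S$. Using \eqref{Wexp} and $\xi\le t$,
$$
\nabla Y=W'\nabla\xi+O\Big(\frac{\log t}t\Big),\qquad D^2Y=W''\,\nabla\xi\otimes\nabla\xi+O\Big(\frac{\log t}{t\xi}\Big),
$$
and $\T Y=-\Gamma/t+O(\log t/(t\xi))$. By \eqref{HJ},
$$
\N[Z]=\T Y-D\Psi(\nabla Z):D^2S-D\Psi(\nabla Z):D^2Y-\mathcal R,
$$
where $\mathcal R=H(\nabla S+\nabla Y)-H(\nabla S)-DH(\nabla S)\cdot\nabla Y$. We have $D\Psi(\nabla Z):D^2S=-\Gamma/t+O(|\nabla Y|/t)$, so the first two terms add up to $O(\log t/(t\xi))$.

If $|x|\le t/2$, each of the last two terms is $O((\log t)^2/t^2)$. If $|x|\ge t/2$, all gradients are multiples of the unit vector $\nabla\xi$, and $\nabla S=(p_*+O(\xi/t))\nabla\xi$. Up to errors $O((\log t)^2/(t\xi))$, the last two terms are then
$$
-\psi'(P)P'\qquad\text{and}\qquad-\big(H(P)-H(p_*)-(P-p_*)\big)=G(P)-\kappa,
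$$
with $P=P(\xi)$. They cancel, which proves the first point.

For the second point, Taylor's formula gives
$$
\N[\tilde Z+f]-\N[\tilde Z]=f_t-DH(\nabla\tilde Z)\cdot\nabla f-D\Psi(\nabla\tilde Z+\nabla f):D^2f+O\big(|D^2\tilde Z||\nabla f|+|\nabla f|^2\big).
$$
Here $D^2\tilde Z=O(1/t+\xi^{-5/4})$ and $\nabla\tilde Z=\nabla S+O(1/\xi+\log t/t)$. Moreover, up to $O(\xi^{-5/4}+\log t/t)$,
$$
DH(\nabla\tilde Z)=-\frac xt+W'\,D^2H(\nabla S)\nabla\xi=-\frac xt+\frac{2a}\xi\nabla\xi.
$$
The last equality follows from \eqref{Wexp} and $H''(p(y))=2a\beta+O(\xi/t)$ when $|x|\ge t/2$. When $|x|\le t/2$, both terms containing $\nabla\xi$ are $O(1/t)$.
\end{proof}

On functions of $\xi$, the second and third terms of $\cL$ are essentially $-a(\partial_\xi^2+2\xi^{-1}\partial_\xi)$, which is a multiple of the radial Laplacian in three dimensions. This will be used several times.

\section{Two-sided bounds}
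\label{bounds}
We first correct $Z$ into a sub-solution and a super-solution. Let $g\ge0$ be smooth on $(0,\infty)$, with $g(s)=s^{3/2}$ for $s\le1$ and $g$ constant for $s\ge2$. For a constant $K>0$ put
$$
e:=t^{-1/5}\big(g(\xi/\sqrt t)+K\big),\qquad Z^\pm:=Z\mp e,\qquad \m:=t^{-19/20}\min\{\xi,\sqrt t\}^{-1/2}.
$$
Note that $e\to0$ uniformly as $t\to\infty$. For large $t$ we have $|\nabla e|+|D^2e|\le\xi^{-5/4}$ on $\{\xi\ge1\}$, so we may take $\tilde Z=Z^\pm$ in Lemma \ref{residual}.

\begin{Proposition}
\label{subsuper}
There are $K$, $L$ and $T_0$ such that
\begin{equation}
\label{margin}
\N[Z^+]\ge a\m\quad\text{and}\quad\N[Z^-]\le-a\m\qquad\text{for }t\ge T_0,\ \xi\ge L.
\end{equation}
Moreover, $Z^-$ can be redefined for $0\le\xi<L$ so that $Z^--Z$ is bounded and $Z^-$ is a lower barrier on $\{T_0\le t\le T,\ |x|\le t\}$ for every $T>T_0$, with $\Sigma$ the section $t=T_0$.
\end{Proposition}
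\begin{proof}
By Lemma \ref{residual}, $\N[Z^\pm]=\mp\cL e+O(\E[e])+o(\m)$, where $o(\cdot)$ refers to $t\to\infty$ and is uniform in $\xi\ge1$. We have $\T e=-\frac K5t^{-6/5}+O(t^{-6/5})$, with a constant independent of $K$.

For $\xi\le\sqrt t$ the part of $e$ which depends on $x$ is $t^{-19/20}\xi^{3/2}$. Hence
$$
-\cL e=-\T e+\Big(\frac{15a}4+o(1)\Big)\m,\qquad \E[e]\le\big(C\xi^{-1/4}+o(1)\big)\m .
$$
For $\xi\ge\sqrt t$ we have $\m=t^{-6/5}$. There $\cL e-\T e$ and $\E[e]$ are $O(t^{-6/5})$, independently of $K$. Choosing $K$ and $L$ large, and then $T_0$ large, we obtain \eqref{margin}.

Let $\zeta(t)$ be the value of $Z^-$ at $\xi=L$, so that $\zeta'(t)=-\kappa+O(1/t)$. For $0\le\xi\le L$ we redefine
$$
Z^-:=V_{\lambda(t)}(\xi)-V_{\lambda(t)}(L)+\zeta(t),\qquad\lambda(t):=-K_0/t.
$$
By \eqref{radial}, \eqref{Vlambda} and the bound on $\partial_\lambda V_\lambda$, we get $\N[Z^-]=\lambda(t)+O(1/t)$ for $0<\xi<L$ and large $t$, with a constant independent of $K_0$. This is negative if $K_0$ is large. At $\xi=L$ the one-sided derivatives in $\xi$ are
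$$
Z^-_\xi(L-)=P(L)+O\Big(\frac1t\Big),\qquad Z^-_\xi(L+)=P(L)+\frac32L^{1/2}t^{-19/20}+O\Big(\frac{\log t}t\Big).
$$
After enlarging $T_0$, these points are of type (b). The points with $\xi=0$ are of type (c).
\end{proof}

\begin{Proposition}
\label{twosided}
The following bounds hold.
\begin{enumerate}
\item There are $L_1,C$ such that $Z-C\le v_*\le v^*\le Z+C$ whenever $t-|x|\ge L_1$.
\item For each $\ell>0$ there is $C$ such that $v^*\le-\Lambda(t)+C$ for $|x|\ge t-\ell$ and large $t$.
\item For each seed $\sigma$ and each $\ell>0$ there is $C$ such that $v_*\ge-\Lambda(t)-C$ for $0<D_\sigma\le\ell$ and large $t$. The constants depend on $\sigma$ only through $t_\sigma,\rho_\sigma,M_\sigma$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\Omega\subset B(0,R)$ and $T_1=T_0+R+2L+2$. The function $Z^+(t+T_1,x)+C$ is an upper barrier on $\{0\le t\le T,\ |x|\le t+R+1\}$, with $\Sigma$ the parabolic boundary. By \eqref{support} it lies above $v^n$ on $\Sigma$, if $C$ is large (independently of $T$) and $n$ is large. Therefore
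\begin{equation}
\label{upper}
v^*(t,x)\le Z(t+T_1,x)+C\quad\text{for }|x|\le t+R,
\end{equation}
while $v^*=-\infty$ for $|x|>t+R$.

Now let $\sigma$ be a seed and $\rho\in(\rho_\sigma/2,\rho_\sigma)$. Take a nondecreasing function $z_0$, smooth on $(0,\infty)$, equal to $V$ near $0$ and constant on $[\rho_\sigma/4,\infty)$. By \eqref{radial} and \eqref{Vlambda}, if $C_1$ is large then
\begin{equation}
\label{crude}
z_0\big(t-t_\sigma+\rho-|x-x_\sigma|\big)-C_1(t-t_\sigma)
\end{equation}
is a lower barrier on any truncation of the cone $\{t\ge t_\sigma,\ |x-x_\sigma|\le t-t_\sigma+\rho\}$, with $\Sigma$ its base. We may assume $T_0>\rho_\sigma$. For large $n$, Lemma \ref{comparison} gives $v^n\ge-C$ on the section of this cone which has radius $T_0$. From that time on we compare $v^n$ with $Z^-(t-t_\sigma+\rho,x-x_\sigma)-C$. The constants depend neither on $\rho$ nor on $n$. Letting $n\to\infty$ and then $\rho\to\rho_\sigma$, we get
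\begin{equation}
\label{lower}
v_*(t,x)\ge Z(t+r_\sigma,x-x_\sigma)-C\quad\text{for $D_\sigma>0$ and large $t$.}
\end{equation}
Seeds exist by Lemma \ref{seeds}. The three statements follow from \eqref{upper}, \eqref{lower}, \eqref{Zfront} and the bound on the first derivatives of $Z$.
\end{proof}

\section{Convergence away from the front}
\label{bulk}
The aim of this section is the following result.

\begin{Proposition}
\label{limit}
For every $y_0\in\R^d$ with $|y_0|\le1$, the functions $v^*-Z$ and $v_*-Z$ have a common finite limit as
\begin{equation}
\label{regime}
t\to\infty,\qquad x/t\to y_0,\qquad t-|x|\to\infty.
\end{equation}
\end{Proposition}

In the variables $-1/t$ and $x/t$ of the Appell transformation, the operator $\cL$ is parabolic and $t=\infty$ is a finite time. Proposition \ref{limit} asserts continuity at that time. We prove it by finding one region of diffusive size where $v_*-Z$ and $v^*-Z$ are almost constant, and then propagating this information with a barrier.

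\subsection{A region where the error is almost constant}
Fix $y_0$ and a sequence $T_j\to\infty$. On $Q:=(0,1)\times B(0,1)$ define
$$
X_j(\tau,z):=\Big(T_j(1+\tau),\ T_j(1+\tau)y_0+\sqrt{T_j}\,(z-3y_0)\Big).
$$
For large $j$ we have $t-|x|\ge2\sqrt{T_j}$ on $X_j(Q)$.

\begin{Lemma}
\label{flat}
For every $\eps>0$ there are a nonempty open set $O\subset Q$, a number $c_0$ and a subsequence along which
$$
c_0-\eps\le v_*-Z\le v^*-Z\le c_0+\eps\quad\text{on }X_j(O).
$$
\end{Lemma}
\begin{proof}
Let $q_0$ be the value of $\nabla S$ at $x/t=y_0$, so that $DH(q_0)=-y_0$. The plane wave $\ell=q_0\cdot x+H(q_0)t$ solves \eqref{log}. On $X_j(Q)$ we have $x/t-y_0=O(T_j^{-1/2})$. Together with \eqref{Wexp}, this gives
$$
\nabla(Z-\ell)=O(T_j^{-1/2}),\qquad(\partial_t+y_0\cdot\nabla)(Z-\ell)=O(T_j^{-1}).
$$
So, for suitable constants $c_j$, the functions $(Z-\ell)\circ X_j-c_j$ are uniformly bounded and uniformly Lipschitz on $Q$. Along a subsequence they converge uniformly. It is therefore enough to prove the statement for
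$$
w_j^n:=(v^n-\ell)\circ X_j-c_j,
$$
for all $n$ larger than some $n_j$, with $\eps/2$ in place of $\eps$.

By Proposition \ref{twosided} we can choose $n_j$ so that $|w_j^n|\le M$ for $n\ge n_j$, with $M$ independent of $j$. As $u^n\to u$ in $L^1$, we may also assume that $\|w_j^n-w_j^{n_j}\|_{L^1(Q)}\le1/j$ for $n\ge n_j$. With $R=\sqrt{T_j}$, the function $w=w_j^n$ solves
$$
w_\tau=\div\mathbf F(\nabla w)+\mathbf B(\nabla w),
$$
where
\begin{align*}
\mathbf F(q)&=R\,\big(\Psi(q_0+q/R)-\Psi(q_0)\big),\\
\mathbf B(q)&=R^2\big(H(q_0+q/R)-H(q_0)-DH(q_0)\cdot q/R\big).
\end{align*}
The field $\Psi$ is smooth and bounded, $D\Psi$ is positive definite, and $0\le H(q)\le|q|$. Hence, with $E(q):=\min\{|q|^2,R|q|\}$ and constants independent of $R$,
$$
\mathbf F(q)\cdot q\ge cE(q),\qquad|\mathbf F(q)|^2+|\mathbf B(q)|\le CE(q).
$$
For $|q|>R$ the first inequality uses that $s\mapsto\mathbf F(sq)\cdot q$ is nondecreasing.

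Test the equation with $\eta^2(e^{\mu(w-k)_+}-1)$, where $|k|\le M+2$ and $\mu$ is so large that $c\mu\ge2C+1$. Young's inequality gives
\begin{equation}
\label{caccioppoli}
\sup_\tau\int\eta^2(w-k)_+^2+\iint_{\{w>k\}}\eta^2E(\nabla w)\le C\iint_{\{w>k\}}\big(|\nabla\eta|^2+|\eta_\tau|\big).
\end{equation}
The same holds for $-w$. Note that $E(q)\ge|q|-1$ when $R\ge1$.

Taking $k=-M-1$, we see that $\nabla w$, $\mathbf F(\nabla w)$ and $\mathbf B(\nabla w)$ are bounded in $L^1_{loc}(Q)$. By the Aubin--Lions--Simon lemma \cite{Simon}, a subsequence of $w_j^{n_j}$ converges in $L^1(Q)$ to some $w_\infty$. Let $(\tau_0,z_0)\in Q$ be a Lebesgue point of $w_\infty$ with respect to parabolic cylinders, with value $c_1$.

We may assume $\eps\le1$. Rescaling the cylinder $\mathcal C_r=(\tau_0-r^2,\tau_0)\times B(z_0,r)$ parabolically to unit size only replaces $R$ by $rR$. So, once $rR\ge1$, \eqref{caccioppoli} shows that the rescaled functions $\pm(w-c_1)-\eps/8$ satisfy \eqref{energy} with a fixed $C_0$. Let $\nu$ be given by Lemma \ref{DG} for $\eps/8$. If $r$ is small, and then $j$ is large, we have
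$$
\big|\{|w_j^n-c_1|>\eps/8\}\cap\mathcal C_r\big|\le\nu r^{d+2}\quad\text{for all }n\ge n_j.
$$
Lemma \ref{DG} gives $|w_j^n-c_1|\le\eps/4$ on a smaller cylinder which does not depend on $j$ or $n$.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}
Let $c^+$ be the upper limit of $v^*-Z$ and $c^-$ the lower limit of $v_*-Z$ in the regime \eqref{regime}. They are finite by Proposition \ref{twosided}. Suppose that $c^+-c^-=4\eps_0>0$, and apply Lemma \ref{flat} with $\eps=\eps_0$. We treat the case $c_0\ge(c^++c^-)/2$, in which $v_*-Z\ge c^-+\eps_0$ on $X_j(O)$. The other case is symmetric and is indicated at the end.

\medskip\noindent\emph{Step 1: coordinates.} Fix $\tau_0$ such that $O$ meets $\{\tau=\tau_0\}$, and let $T=T_j(1+\tau_0)$. Below, $o(\cdot)$ refers to $T\to\infty$ and is uniform for $t\ge T$. Put $s=1-T/t\in[0,1)$. If $|y_0|<1$, we set
$$
\eta=\sqrt T\,(x/t-y_0),\qquad\M:=\partial_s-D\Psi(q_0):D^2_\eta .
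$$
If $|y_0|=1$, we let $\Pi$ be the orthogonal projection onto $y_0^\perp$. For $x\cdot y_0>0$ we set
$$
\eta=(\eta_1,\eta')=\sqrt T\,\Big(1-\frac{|x|}t,\ \frac{\Pi x}t\Big),\qquad
\M:=\partial_s-a\Big(\partial_{\eta_1}^2+\frac2{\eta_1}\partial_{\eta_1}\Big)-\frac{\psi(p_*)}{p_*}\Delta_{\eta'} .
$$
In this second case $\M$ is a heat operator on $\R^3\times\R^{d-1}$, acting on functions which are radial in the first three variables. In both cases there is a ball $\mathcal B$ in the variable $\eta$, independent of $j$, such that for large $j$
\begin{equation}
\label{spot}
v_*-Z\ge c^-+\eps_0\quad\text{for }t=T,\ \eta\in\mathcal B.
\end{equation}
When $|y_0|=1$, its closure lies in $\{\eta_1>0\}$.

\medskip\noindent\emph{Step 2: the barrier.} Let $b_0$ be the bounded solution of $\M b_0=0$ whose value at $s=0$ is a nonzero smooth function with values in $[0,1]$ and support in $\mathcal B$. It is smooth, it has bounded derivatives, and $\vartheta:=b_0(1,0)>0$. Choose $\eps_1>0$ with $\M(s+\eps_1|\eta|^2)\ge1/2$, and put
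$$
b:=b_0-\frac\vartheta2\big(s+\eps_1|\eta|^2\big).
$$
Then $b\le1$, $\M b\le-\vartheta/4$ and $b(1,0)=\vartheta/2$. Fix $K_1$ so large that $b\le0$ for $|\eta|=K_1$. For $L'\ge\max\{L,L_1\}$ we consider the region
$$
\mathcal Q:=\{t\ge T,\ |\eta|\le K_1,\ \xi\ge L'\}.
$$
On it $|x/t-y_0|\le2K_1/\sqrt T$ for large $T$. We define
$$
f:=b-f_1,\qquad f_1:=\begin{cases}(L'/\xi)^{1/2}&\text{if }|y_0|=1,\\0&\text{if }|y_0|<1.\end{cases}
$$
We claim that if $\mu>0$ is small, $L'$ is large, and then $T$ is large, we have
\begin{equation}
\label{claim}
\N[Z^-+\mu f]\le0\le\N[Z^+-\mu f]\quad\text{in }\mathcal Q.
\end{equation}

Let $\omega_0=T/t^2$ and $\omega_1=f_1/\xi^2$. Since $\eta$ is a function of $x/t$, we have $\T b=\omega_0b_s$. Also $\nabla S=q_0+o(1)$ in $\mathcal Q$. When $|y_0|=1$ we have in addition $\eta_1=\sqrt T\xi/t$ and $\nabla\xi=-y_0+O(T^{-1/2})$. In both cases the chain rule gives
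$$
\cL b=\omega_0\big(\M b+o(1)\big)+O\Big(\frac1{t\xi}\Big).
$$
Next, $(\partial_\xi^2+2\xi^{-1}\partial_\xi)f_1=-\omega_1/4$, so that
$$
\cL f_1=\frac a4\,\omega_1+O\Big(\frac{f_1}t\Big).
$$
Both $1/(t\xi)$ and $f_1/t$ are $o(\m)$. Hence
$$
\cL f\le-c(\omega_0+\omega_1)+o(\m).
$$

We turn to the error term. With constants independent of $L'$,
$$
|\nabla f|\le C\big(\omega_0^{1/2}+f_1/\xi\big),\qquad|\nabla f|^2+|D^2f|\le C(\omega_0+\omega_1).
$$
As $\omega_0^{1/2}\le t^{-1/2}$, we have $t^{-1}\log t\,|\nabla f|=o(\m)$. If $|y_0|<1$, then $\xi\ge ct$ and $\xi^{-5/4}|\nabla f|=o(\m)$ too. If $|y_0|=1$, then $\xi^{-5/4}=(L')^{-1/4}\omega_1^{1/2}$, and so $\xi^{-5/4}|\nabla f|\le C(L')^{-1/4}(\omega_0+\omega_1)$. Altogether,
$$
\E[\mu f]\le C\mu\big(\mu+(L')^{-1/4}+o(1)\big)(\omega_0+\omega_1)+o(\m).
$$
Now \eqref{claim} follows from Lemma \ref{residual} and \eqref{margin}.

\medskip\noindent\emph{Step 3: comparison.} Fix such a $\mu\le\eps_0$ and let $\eps=\mu\vartheta/8$. By the definition of $c^-$, if $L'$ and then $T$ are large we have $v_*-Z\ge c^--\eps$ and $e\le\eps$ in $\mathcal Q$. On the lateral boundary of $\mathcal Q$ we have $f\le0$. For $t=T$ we have $f\le1$, and $f\le0$ outside $\mathcal B$. In view of \eqref{spot},
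$$
v_*\ge Z^-+c^--2\eps+\mu f
$$
on the parabolic boundary of $\mathcal Q$. By Lemma \ref{comparison}, applied on bounded time intervals, this holds in the interior of $\mathcal Q$. In the regime \eqref{regime} we have $e\to0$ and $f\to b(1,0)=\vartheta/2$. Thus $c^-\ge c^-+\mu\vartheta/4$, which is absurd.

If $c_0<(c^++c^-)/2$, then $v^*-Z\le c^+-\eps_0$ on $X_j(O)$. We compare $v^*$ with $Z^++c^++2\eps-\mu f$ and obtain $c^+\le c^+-\mu\vartheta/4$ in the same way. \qed

\subsection{The amplitude}
Let $c(y_0)$ be the limit in Proposition \ref{limit}. As the limit in \eqref{regime} is joint, a diagonal argument shows that $c$ is continuous on the closed unit ball. By compactness, the convergence is uniform. We define
$$
A(y):=e^{c(y)}\Big(\frac{\chi(|y|)}{1-|y|}\Big)^{1/\beta}\quad\text{for }|y|\le1,
$$
where the quotient is one for $|y|\ge1/2$, and $A(y):=A(y/|y|)$ for $|y|>1$. Put
$$
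\Phi(t,x):=-tI(|x|/t)-\big(\Gamma(|x|/t)+1/\beta\big)\log t+\log A(x/t),
$$
so that $\log\U=\Phi+W(D)$. By \eqref{Wexp} we have shown that
\begin{equation}
\label{outer}
|v^*-\Phi-W(t-|x|)|+|v_*-\Phi-W(t-|x|)|\to0\quad\text{uniformly as }t-|x|\to\infty .
\end{equation}
Since $W'\to0$ at infinity, in \eqref{outer} we may replace $t-|x|$ by $D$ or by any $D_\sigma$.

\section{Convergence near the front}
\label{front}
We now show that the solution at bounded depth is determined by its values at large depth.

\begin{Proposition}
\label{layer}
\begin{enumerate}
\item If $\sigma$ is a seed, then
$$
\liminf_{t\to\infty}\ \inf_{\{D_\sigma>0\}}\big(v_*-\Phi-W(D_\sigma)\big)\ge0.
$$
This is uniform over seeds with the same $t_\sigma,\rho_\sigma,M_\sigma$ and bounded $x_\sigma$.
\item If $\sigma$ is a cover, then
$$
\limsup_{t\to\infty}\ \sup_{\{D_\sigma>0\}}\big(v^*-\Phi-W(D_\sigma)\big)\le0.
$$
\end{enumerate}
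\end{Proposition}
\begin{proof}
Write $\theta=(x-x_\sigma)/|x-x_\sigma|$ and $F(\theta)=\log A(\theta)-p_*(r_\sigma+x_\sigma\cdot\theta)$. As $t\to\infty$ with $D_\sigma$ bounded, we have $t-|x|=D_\sigma-r_\sigma-x_\sigma\cdot\theta+o(1)$. Consequently
\begin{equation}
\label{expansion}
\Phi+W(D_\sigma)=-\Lambda(t)+V(D_\sigma)+F(\theta)+o(1).
\end{equation}
Fix $\eps>0$. By \eqref{outer} there is $L_0$ such that $v_*$ and $v^*$ are within $\eps$ of $\Phi+W(D_\sigma)$ where $D_\sigma\ge L_0$. It remains to consider a point $(t_0,x_0)$ with $t_0$ large and $0<D_\sigma(t_0,x_0)\le L_0$. Let $\theta_0$ be the corresponding value of $\theta$.

We choose some constants, none of which depends on $(t_0,x_0)$. By Proposition \ref{twosided} and the unboundedness of $V$, there is $L_2>L_0$ such that, for large $t$,
\begin{equation}
\label{L2}
v^*+\Lambda(t)\le V(L_2)+\min F\quad\text{where }D_\sigma\le L_0.
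\end{equation}
By uniform continuity there is $N$ such that
\begin{equation}
\label{tilt}
|F(\theta)-F(\theta')|\le\eps+p_*N(1-\theta\cdot\theta')\quad\text{for all unit vectors }\theta,\theta'.
\end{equation}
Finally we fix $\lambda\in(0,\eps)$ so small that $\tilde V_{\pm}:=V_{\pm\lambda}-V_{\pm\lambda}(L_2)+V(L_2)$ are within $\eps$ of $V$ on $[0,L_2]$.

\medskip\noindent\emph{Lower bound.} To localize in the direction $\theta_0$ we use spheres with a displaced center. For small $\eps'>0$ let
$$
\xi':=t+r_\sigma-N-\eps'-|x-x_\sigma-N\theta_0|.
$$
Then $D_\sigma\ge\xi'+\eps'$, with equality at $(t_0,x_0)$. For bounded $\xi'$,
$$
D_\sigma=\xi'+\eps'+N(1-\theta\cdot\theta_0)+o(1).
$$
On the surface $\xi'=L_2$ we use \eqref{expansion}, the bound $V'\ge p_*$ and \eqref{tilt}. They give, for large $t$,
$$
v_*+\Lambda(t)\ge V(L_2)+F(\theta_0)-3\eps .
$$
On $\{t_0-\Delta\le t\le t_0+1,\ 0\le\xi'\le L_2\}$ consider
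$$
z:=-\Lambda(t)+\tilde V_-(\xi')+F(\theta_0)-3\eps-\frac\lambda2(t_0+1-t).
$$
By \eqref{radial} and \eqref{Vlambda}, $\N[z]=-\lambda/2+O(1/t)<0$. The points with $\xi'=0$ are of type (c). We have $z\le v_*$ for $\xi'=L_2$. By point 3 of Proposition \ref{twosided}, we also have $z\le v_*$ for $t=t_0-\Delta$, if $\Delta$ is a large constant independent of $t_0$ and $\eps'$. We apply Lemma \ref{comparison} and let $\eps'\to0$. This gives, at $(t_0,x_0)$,
$$
v_*\ge-\Lambda(t_0)+V(D_\sigma)+F(\theta_0)-5\eps .
$$
By \eqref{expansion} this proves the first point. All the constants are uniform over the stated families of seeds.

\medskip\noindent\emph{Upper bound.} Now let
$$
\xi':=t+r_\sigma+N-|x-x_\sigma+N\theta_0|.
$$
Then $D_\sigma\le\xi'$, with equality at $(t_0,x_0)$. For bounded $\xi'$ we have $D_\sigma=\xi'-N(1-\theta\cdot\theta_0)+o(1)$. On the surface $\xi'=L_2$, for large $t$,
$$
v^*+\Lambda(t)\le V(L_2)+F(\theta_0)+3\eps .
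$$
This follows as before where $D_\sigma\ge L_0$, and from \eqref{L2} elsewhere. On the surface $\xi'=0$ we have $v^*=-\infty$, by \eqref{support} and the definition of a cover. The function
$$
z:=-\Lambda(t)+\tilde V_+(\xi')+F(\theta_0)+3\eps+\frac\lambda2(t_0+1-t)
$$
satisfies $\N[z]=\lambda/2+O(1/t)>0$. By point 2 of Proposition \ref{twosided}, it lies above $v^*$ for $t=t_0-\Delta$, if $\Delta$ is a large constant. Lemma \ref{comparison} gives $v^*\le-\Lambda(t_0)+V(D_\sigma)+F(\theta_0)+5\eps$ at $(t_0,x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{outer} we only need to consider points where $D$ is bounded. At such points
\begin{equation}
\label{depth}
D=t-|x|+h(x/|x|)+O(1/t),
\end{equation}
and likewise $D_\sigma=t-|x|+r_\sigma+x_\sigma\cdot x/|x|+O(1/t)$.

Let $\eps>0$. For each unit vector $\theta$, the pair $(-N\theta,\,N+h(\theta)+\eps/2)$ is a cover if $N$ is large. By compactness there are finitely many covers with $\min_\sigma(r_\sigma+x_\sigma\cdot\theta)\le h(\theta)+\eps$ for all $\theta$. For large $t$ they satisfy $D\le\min_\sigma D_\sigma\le D+2\eps$. Since $W$ is uniformly continuous and $\eps$ is arbitrary, point 2 of Proposition \ref{layer} gives
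$$
\limsup_{t\to\infty}\ \sup_{\{D>0\}}(v^*-\log\U)\le0.
$$

Now apply Lemma \ref{seeds} at the points of a finite $\eps$-net of $\Omega$. We get finitely many seeds with $\max_\sigma D_\sigma\ge D-2\eps$. For $2\eps<\delta$, point 1 of Proposition \ref{layer} gives $v_*\ge\Phi+W(D-2\eps)-o(1)$ on $\{D>\delta\}$. Letting $\eps\to0$, we obtain
$$
\liminf_{t\to\infty}\ \inf_{\{D>\delta\}}(v_*-\log\U)\ge0.
$$
This proves the first point.

Under the hypotheses of the second point, the balls which make up $\Omega$ are seeds with $t_\sigma=0$ and with the same $\rho_\sigma$ and $M_\sigma$. Each $x\notin\Omega$ satisfies $D_\sigma\ge D$ for one of them. The uniformity in Proposition \ref{layer} then gives the lower bound with $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{depth}, at points where $D\ge0$ is bounded,
$$
\log\U=-\Lambda(t)+V(D)+\log J(x/|x|)+o(1).
$$
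At $x=(t+h(\theta)-\xi)\theta$ we have $D=\xi+o(1)$. Both statements now follow from Theorem \ref{T1}, since $V$ is continuous and $V(0)=0$.
\end{proof}

\section{Eventual regularity}
\label{reg}
We use the following special case of a theorem of Wang \cite[Corollary 1.2]{Wang}, which is the parabolic version of a result of Savin \cite{Savin}. Let $\mathcal F(M,q)$ be smooth, nondecreasing in the symmetric matrix $M$, and uniformly elliptic for $(M,q)$ in bounded sets. Let $z$ be a smooth solution of $z_t=\mathcal F(D^2z,\nabla z)$ in a neighborhood of a closed parabolic cylinder. Then there are $\mu,C>0$ such that every solution $v$ with $|v-z|\le\mu$ in the cylinder satisfies $\|v-z\|_{C^{2,1/2}}\le C$ in the cylinder of half the radius. The norm is the parabolic one. Equation \eqref{log} has this form, with $\mathcal F(M,q)=D\Psi(q):M+H(q)$.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Point 1.} Let $(t_j,x_j)$ be any sequence with $t_j\to\infty$ and $D_j:=D(t_j,x_j)\ge\delta$. Along a subsequence, $x_j/t_j\to y_0$ and $D_j\to D_\infty\in[\delta,\infty]$. Consider
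$$
z_j(t,x):=\log\U(t_j+t,x_j+x)-\log\U(t_j,x_j),\qquad|t|,|x|\le\delta/4 .
$$
If $D_\infty=\infty$, then $z_j$ converges uniformly to the plane wave $z=q_0\cdot x+H(q_0)t$, with $q_0$ as in Lemma \ref{flat}. If $D_\infty<\infty$, then $|y_0|=1$ and $z_j$ converges uniformly to the traveling wave
$$
z=V(D_\infty+t-y_0\cdot x)-V(D_\infty)-\kappa t .
$$
In both cases $z$ is a smooth solution of \eqref{log} on this set.

In the proof of Theorem \ref{T1} we showed that $v_*-\log\U$ and $v^*-\log\U$ tend to zero uniformly on $\{D>\delta/4\}$. So, for large $j$ and all $n\ge n_j$, the solution $v^n(t_j+\cdot,x_j+\cdot)-\log\U(t_j,x_j)$ is as close to $z$ as we wish. Wang's theorem bounds its $C^{2,1/2}$ norm in a fixed neighborhood of the origin. Schauder estimates then bound all its derivatives in a smaller one, uniformly in $j$ and $n$.

Letting $n\to\infty$, we find that $\log u$ is smooth near $(t_j,x_j)$ for large $j$, with bounds independent of $j$. Since the sequence was arbitrary, there is $T_\delta'$ such that $\log u$ is smooth on $\{t>T'_\delta,\ D\ge\delta\}$, and each of its derivatives of positive order stays bounded there as $t\to\infty$. We take $T_\delta=T_\delta'+1$.

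\medskip\noindent\emph{Point 2.} Let $r_k=1-2^{-k}$. Define $u_0=e^{-k^2}$ for $r_{k-1}\le|x|<r_k$, $k\ge1$, and $u_0=0$ for $|x|\ge1$. The barrier \eqref{crude} for the seed $(0,0,r_k)$ gives
$$
v_*\ge-k^2-C(1+t)\quad\text{for }|x|<r_k+t.
$$
As $r_k\ge1/2$, the function $z_0$ and the constant $C$ can be taken independent of $k$. In particular, the support of $u(t)$ is the closed ball of radius $1+t$.

For $r\in(r_k,1)$ consider, on $\{0\le t\le T,\ r+t\le|x|\le3+t\}$,
$$
z:=-(k+1)^2+C(1+t)-z_0(|x|-r-t).
$$
Near the inner boundary, \eqref{radial} gives $\N[z]\ge C-\kappa$. Away from it, $\N[z]-C$ is bounded. At the inner boundary $z$ has derivative $-\infty$ in the direction of increasing $|x|$. So for large $C$, independent of $k$, $z$ is an upper barrier, with $\Sigma$ made of the base and the outer boundary. For large $n$ it lies above $v^n$ on $\Sigma$, by \eqref{support} and the definition of $u_0^n$. Letting $r\to r_k$, we obtain
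$$
v^*\le-(k+1)^2+C(1+t)\quad\text{for }|x|>r_k+t .
$$
Hence $u(t)$ is discontinuous across the sphere $|x|=r_k+t$ for every $k$ with $2k+1>2C(1+t)$.
\end{proof}

\end{document}
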